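\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
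\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Rind}{\operatorname{Rind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title{The Cayley--Sylvester formula in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the invariants and covariants of a binary form of degree $d$ over a
field of odd characteristic $p$, for all $d<p^2$. In this range the formula
decides when all invariants come from characteristic zero.
As an application, we prove a base change theorem for the coarse moduli
space of hyperelliptic curves.
\end{abstract}
\maketitle

\section*{Introduction}

The subject of this paper is the number of invariants of a binary form
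\[
f=a_0X^d+a_1X^{d-1}Y+\cdots+a_dY^d
\]
under $\SL_2$ in positive characteristic. Give $a_i$ the weight $d-2i$. For
an integer $e$, let $w(d,m,e)$ be the number of monomials in $a_0,\dots,a_d$
of degree $m$ and weight $e$, and put
\[
c(d,m,e)=w(d,m,e)-w(d,m,e+2).
\]
The formula of Cayley and Sylvester says that in characteristic zero the
covariants of degree $m$ and order $n\ge0$ form a space of dimension
$c(d,m,n)$. The covariants of order $0$ are the invariants.

Let $c_p(d,m,n)$ be the corresponding dimension over a field $k$ of
characteristic $p>0$. We say that a covariant over $k$ \emph{lifts} if it is a
$k$-linear combination of reductions of covariants with integer
coefficients. The covariants which lift form a subspace of dimension
$c(d,m,n)$. In 1974 Geyer (\cite{Ge}) showed that all invariants lift if
$d<p$. Some hypothesis is necessary. For instance, in characteristic $3$
the coefficient $a_2$ of a quartic is an invariant, although $c(4,1,0)=0$.

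For $p\le d$, the problem of counting the invariants, and of deciding when
they all lift, has to our knowledge been treated only for particular small
$d$. Sextics go back to Igusa (\cite{Ig}). Octics were studied by
Lercier and Ritzenthaler (\cite{LR}) in Geyer's range, and by Basson
(\cite{Ba}) for the remaining primes. Ulpat Rovetta (\cite{UR}) constructed
new covariants in small characteristic. Bouchet, Lercier, Ritzenthaler and
Sijsling (\cite[Introduction and section 1.1]{BLRS}) point out that no general
criterion is known for reductions of invariants to generate the invariant
ring. They list the generation of the invariants of octics for $p=3,5,7$ as an
open question, and they report that they know of no systematic study of
decimics in positive characteristic.

We solve the counting problem for every odd prime $p>\sqrt d$. Put
\[
\DD=\{0,\ 2(p-1),\ 4(p-1),\ 6(p-1),\ \dots\}.
\]

\begin{MainTheorem}\label{A}
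Let $p$ be an odd prime and let $d<p^2$. Let $m,n\ge0$ be such that $dm-n$ is
even. Write $d=qp+r$ and $m=sp+t$ with $0\le r,t<p$, and put
\[
\kappa=qt-rs-\lfloor n/p\rfloor,\qquad
v=\Bigl|\sum_{e\in n+p\ZZ}c(r,t,e)\Bigr|.
\]
Then
\[
c_p(d,m,n)=c(d,m,n)+v\Biggl(\,
\sum_{\substack{e\ge0\\ \kappa+pe-1\in\DD}}c(q,s,e)
+\sum_{\substack{e\ge0\\ \kappa-p(e+2)\in\DD}}c(q,s,e)\Biggr).
\]
\end{MainTheorem}

If $dm-n$ is odd, there are no nonzero covariants in any characteristic.
The correction term in Theorem~\ref{A} is made out of the classical invariant
theory of two smaller forms, whose degrees $q$ and $r$ are the digits of $d$ in
base $p$. It vanishes when $q=0$, so that we recover Geyer's theorem. Write
$v(r,t)$ for the number $v$ when $n=0$. The answer to the lifting problem is
the following.

\begin{MainTheorem}\label{B}
Let $p$ be an odd prime and let $p\le d<p^2$. Write $d=qp+r$ with $0\le r<p$.
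\begin{enumerate}
\item Every invariant whose degree is divisible by $p$ lifts. In particular,
the formation of the quotient $\PP^d/\!/\SL_2$ commutes with reduction
modulo $p$.
\item Suppose that $r$ is odd. If $q\ge2$, then some invariant does not lift.
If $q=1$, then all invariants lift if and only if $v(r,t)=0$ for every
$0\le t<p$ with $t\equiv1$ modulo $\gcd(p-r,2p-2)$.
\item Suppose that $r$ is even. Then all invariants lift if and only if there
are no $s,e\ge0$ and $0\le t<p$ such that
\[
v(r,t)\,c(q,s,e)\ne0\quad\text{and}\quad qt-rs-p(e+2)\in\DD.
\]
All invariants lift if $d<3p$, and also if $r=p-1$.
\end{enumerate}
\end{MainTheorem}

Thus all invariants of octics lift for $p=3$ and $p=7$, and all invariants of
decimics lift for $p\ge5$. For octics in characteristic $5$ there is exactly
one extra dimension in each degree $m\equiv1$ modulo $20$
(Corollary~\ref{small}).

For forms with distinct roots our method gives a result without any bound on
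$d$. Let $M_{0,d}$ be the moduli scheme over $\ZZ$ of $d$ distinct ordered points on
$\PP^1$.

\begin{MainTheorem}\label{C}
Let $k$ be a field of odd characteristic $p$. Let $d\ge3$ and suppose that
$d\not\equiv0,1$ modulo $p^2$. Then the natural morphism
\[
(M_{0,d}\otimes k)/\SG_d\longrightarrow (M_{0,d}/\SG_d)\otimes k
\]
is an isomorphism. Consequently, if $g\ge2$ and $p^2\nmid(2g+1)(2g+2)$, then
the formation of the coarse moduli space of hyperelliptic curves of genus $g$
over $\ZZ[1/2]$ commutes with reduction modulo $p$, and its fiber at $p$ is
normal.
\end{MainTheorem}

We do not determine $c_p(d,m,n)$ for $p=2$ or for $d\ge p^2$, and we do not
know whether the congruence condition in Theorem~\ref{C} is necessary.

Here is the idea of the proof. The number $c(d,m,n)$ is an Euler
characteristic, so the correction term is determined by higher cohomology
groups of $\SL_2$. For $d<p^2$ these groups are controlled by the forms
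which are fixed by an infinitesimal subgroup $\alpha_p\subset\SL_2$. After a
change of coordinates such a form is $Y^rg^p$ with $g$ of degree $q$, and this
explains the role of the digits. Dividing out $\alpha_p$ gives a spectral
sequence. It degenerates in the relevant range because covariants of $g$ can
be extended off the fixed locus by means of resultants.

Several ingredients are due to others. Tensoring with the Steinberg module
in order to obtain good filtrations is a standard device (see \cite{An}).
Lemmas~\ref{period} and~\ref{steinsym} are versions for $\alpha_p$ of the
periodicity of symmetric powers found by Almkvist and Fossum (\cite{AF}) for
$\ZZ/p\ZZ$. The number $v$ is a fusion multiplicity in the sense of Georgiev and
Mathieu (\cite{GM}). The study of the cohomology of a reductive group through
the weights in the cohomology of $\mathbb{G}_a$ comes from \cite{CPSK}.

Section 1 introduces the notation. In section 2 we show that the cohomology
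groups in question do not change when a certain class of degree two is
inverted. Section 3 describes the action of $\alpha_p$. In section 4 we
analyze the spectral sequence and prove Theorem~\ref{A}. Section 5 contains
the proof of Theorem~\ref{B} and examples, and section 6 the proof of
Theorem~\ref{C}. The known results which we use are stated in the Appendix.

\section{Preliminaries}

Since invariants commute with field extensions, we work over an algebraically
closed field $k$ of characteristic $p>2$.

Let $G=\SL_2$ and let $B=TU$ be a Borel subgroup. Modules are rational and
finite dimensional. We identify weights with integers in such a way that $U$
raises weights, and $N_w$ denotes the weight $w$ part of a $T$-module $N$. For
a $B$-module $N$, let $N\tw{w}$ be its tensor product with the character of
weight $w$. Let $N^{(j)}$ be the $j$-th Frobenius twist of $N$, and let
$U_j\subset U$ be the $j$-th Frobenius kernel. A $U_1$-module is a vector
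space with an operator $\partial$ such that $\partial^p=0$. It is \emph{free} if
all Jordan blocks of $\partial$ have size $p$. On a $B$-module, $\partial$
raises weights by $2$.

Let $S(d,m)$ be the $G$-module of polynomials of degree $m$ in
$a_0,\dots,a_d$. Here $U$ acts through the substitutions $X\mapsto X+\tau Y$, so
that
\begin{equation}\label{derivation}
\partial a_0=0,\qquad \partial a_i=(d-i+1)a_{i-1}\quad(1\le i\le d).
\end{equation}
Put $\nabla(n)=S(1,n)$. Let $\Delta(n)$ be its dual and $L(n)$ its simple
socle. These three modules coincide for $n\le p-1$, and $\St=L(p-1)$ is the
Steinberg module. The space of covariants of degree $m$ and order $n$ is
$(S(d,m)\otimes\nabla(n))^G$.

Write $\Gamma^dM=(M^{\otimes d})^{\SG_d}$. By the fundamental theorem on
symmetric polynomials, substituting for $f$ a product of $d$ linear forms gives
an isomorphism
\begin{equation}\label{hermite}
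S(d,m)\cong\Gamma^d\nabla(m).
\end{equation}
It is valid over $\ZZ$ as well as over $k$.

We call a $G$-module \emph{good} if it has a filtration with quotients of the
form $\nabla(n)$. Let $\gamma(N)$ be the least integer $\gamma\ge0$ such that
$H^i(G,N\otimes W)=0$ for all $i>\gamma$ and all good $W$. By
Theorem~\ref{appgood}, $N$ is good if and only if $\gamma(N)=0$.

\begin{Lemma}\label{bound}
Let $\Psi$ be an exact functor from $G$-modules to $G$-modules which preserves
good modules. If the weights of $N$ are at most $n\ge0$, then
$\gamma(\Psi N)\le\lfloor n/2\rfloor$.
\end{Lemma}

\begin{proof}
We may assume that $N=L(b)$ with $b\le n$. If $b\le1$, then $N$ is good.
Otherwise the weights of $\nabla(b)/L(b)$ are at most $b-2$, and we conclude by
induction and the long exact sequence.
\end{proof}

In particular $\gamma(N)$ is always finite. Put
$\chi(N)=\sum_i(-1)^i\dim H^i(G,N)$. Then
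\begin{equation}\label{euler}
\chi(N)=\dim N_0-\dim N_2,
\end{equation}
because both sides are additive and agree on every $\nabla(n)$. It follows that
$\chi(S(d,m)\otimes\nabla(n))=c(d,m,n)$.

Suppose that $N=N_{\ZZ}\otimes k$, where $N_{\ZZ}$ is a module over
$\SL_{2,\ZZ}$ which is free of finite rank. The invariants of $N_\ZZ$ form a
saturated subgroup, whose rank is $\chi(N)$ by \eqref{euler}. Therefore
\emph{all elements of $N^G$ lift if and only if $\dim N^G=\chi(N)$}.

\begin{Definition}
A homomorphism of $B$-modules is a \emph{stable equivalence} if it becomes an
isomorphism in the stable category of $U_1$-modules, that is, modulo maps which
factor through a free module. We write $N\sim N'$ if $N$ and $N'$ are joined by
a chain of stable equivalences.
\end{Definition}

An injection with $U_1$-free cokernel and a surjection with $U_1$-free kernel
are stable equivalences. A tensor product of stable equivalences is again one.
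For $r<p$ the functor $\Gamma^r$ is a direct summand of the $r$-th tensor
power, so it also preserves stable equivalences.

\section{Localization of cohomology}

In this section we single out a class of $G$-modules whose higher cohomology
depends only on their stable equivalence class.

\begin{Definition}
A $G$-module $N$ is \emph{admissible} if $N\otimes\St$ is good.
\end{Definition}

\begin{Lemma}\label{admissible}
\begin{enumerate}
\item If $M$ is good, then $M$ and $M^{(1)}$ are admissible.
\item Tensor products and direct summands of admissible modules are
admissible.
\item If $d<p^2$, then $S(d,m)$ is admissible for every $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion (i) and the statement on summands follow from
Theorem~\ref{appgood}. The module $\St$ is self-dual, hence a direct summand
of $\St^{\otimes3}$. So $N\otimes N'\otimes\St$ is a direct summand of
$(N\otimes\St)\otimes(N'\otimes\St)\otimes\St$, and (ii) follows.

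To prove (iii), put $M=\nabla(m)$. Let $\sigma$ be the cyclic permutation of
the factors of $M^{\otimes p}$, and let $\nu=(\sigma-1)^{p-1}$. Put
\[
Z_0=\ker(\sigma-1),\quad I_0=\im\nu,\quad Z_1=\ker\nu,\quad I_1=\im(\sigma-1).
\]
The permutation $\sigma$ acts freely on the tensor products of basis vectors of
$M$, except for those of the form $x^{\otimes p}$. Hence $x\mapsto x^{\otimes p}$
induces an isomorphism $M^{(1)}\cong Z_i/I_i$ for $i=0,1$. Moreover
$I_i\cong M^{\otimes p}/Z_{1-i}$. Since $M^{(1)}$ and $M^{\otimes p}$ are
admissible, we get
\[
\gamma(Z_i\otimes\St)\le\gamma(I_i\otimes\St)
\le\max\{0,\ \gamma(Z_{1-i}\otimes\St)-1\}.
\]
These numbers are finite, so they are all zero. Thus $Z_0$ is admissible.

Write $d=qp+r$ with $0\le r<p$. Since $q<p$, the group generated by $q$ disjoint
$p$-cycles is a Sylow $p$-subgroup of $\SG_d$. The relative trace therefore
exhibits $\Gamma^dM$ as a direct summand of $Z_0^{\otimes q}\otimes M^{\otimes r}$.
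Now (iii) follows from (ii) and \eqref{hermite}.
\end{proof}

The operator $\partial$ has a single Jordan block on $\St$, and it commutes
with $U$. So there is an exact sequence of $B$-modules
\begin{equation}\label{periodicity}
0\to k\tw{2p}\to\St\tw{p+1}\xrightarrow{\ \partial\ }\St\tw{p-1}\to k\to0.
\end{equation}
Let $u\in H^2(U,k)_{-2p}$ be its class. The two middle terms are $U_1$-free.
Hence the restriction of $u$ to $U_1$ is the periodicity class, and
$H^*(U_1,N)[u^{-1}]$ is the Tate cohomology $\widehat H^*(U_1,N)$. For a
$B$-module $N$ we put
\[
\HH^*(N)=H^*(U,N)[u^{-1}].
\]
It is graded by degree and by weight, and it has the usual long exact
sequences.

\begin{Proposition}\label{localize}
If $N$ is an admissible $G$-module and $i\ge1$, then the natural map
$H^i(G,N)=H^i(U,N)_0\to\HH^i(N)_0$ is bijective.
\end{Proposition}

\begin{proof}
It is enough to show that
\[
u:H^{i+2j}(U,N)_{-2pj}\to H^{i+2j+2}(U,N)_{-2p(j+1)}
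\]
is bijective for every $j\ge0$. Cut \eqref{periodicity} into two short exact
sequences and tensor them with $N$. Up to sign, our map is the composite of the
two connecting homomorphisms. So we have to control the groups
\begin{equation}\label{obstruction}
H^a(U,N\otimes\St\tw{p\pm1})_{-2pj}
\cong H^{a-1}\bigl(G,N\otimes\St\otimes\Delta((2j+1)p\pm1-2)\bigr)
\end{equation}
(see Theorem~\ref{appind}), for $a\ge i+2j$ with the lower sign and for
$a\ge i+2j+1$ with the upper sign.

By Steinberg's tensor product theorem, the composition factors of the two Weyl
modules in \eqref{obstruction} have the form $L(b_0)\otimes L(b_1)^{(1)}$ with
$b_0<p$ and $b_1\le2j$. The functor
$X\mapsto N\otimes\St\otimes L(b_0)\otimes X^{(1)}$ preserves good modules by
Lemma~\ref{admissible}. Hence Lemma~\ref{bound} shows that \eqref{obstruction}
vanishes for $a-1>j$. This covers all cases except $i=1$, $j=0$, $a=1$ with the
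lower sign.

In that case it remains to see that
\[
H^1(B,N\otimes\St\tw{p-1})\to H^1(B,N)
\]
is the zero map. By Theorem~\ref{appind} it is induced by the morphism
\[
\St\otimes\Delta(p-3)[-1]=\Rind(\St\tw{p-1})\longrightarrow\Rind(k)=k
\]
in the derived category of $G$-modules. This morphism lies in
\[
\Ext^1_G(\St\otimes\Delta(p-3),k)=H^1(G,\St\otimes\nabla(p-3))=0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{spectral}
For a $B$-module $N$ there is a convergent spectral sequence of $T$-modules
\[
E_2^{a,b}(N)=H^a(U/U_1,\widehat H^b(U_1,N))\Longrightarrow\HH^{a+b}(N).
\]
It is functorial in $N$, and it is a module over the spectral sequence for $k$.
In particular, $\HH^*$ takes stable equivalences to isomorphisms, and it
vanishes on $U_1$-free modules.
\end{Lemma}

\begin{proof}
Multiplication by $u$ is an endomorphism of bidegree $(0,2)$ of the
Hochschild--Serre spectral sequence for $U_1\subset U$. We take the direct
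limit along it. Only convergence needs an argument. Let $C$ be the largest
weight of $N$. Filtering $N$ by characters and using Theorem~\ref{appadd}, we
see that the weights of $H^a(U/U_1,H^b(U_1,N))$ are at most
$C-p(b-1)-p^2(a-1)$. If this group contributes to $H^{i+2j}(U,N)_{w-2pj}$, then
$b=i+2j-a$, and we obtain
\[
(p^2-p)a\le C-w-pi+p+p^2.
\]
This bound does not depend on $j$. So in each degree and weight the filtrations
have bounded length along the direct system, and convergence passes to the limit.
\end{proof}

Only weights divisible by $p$ will matter.

\begin{Definition}
The \emph{level} of a class of total degree $i$ and weight $w\in p\ZZ$ is
$i+w/p$. For $\delta\in\ZZ$ we put
\[
h_\delta(N)=\dim\HH^{\delta}(N)_0+\dim\HH^{\delta-1}(N)_p.
\]
\end{Definition}

The class $u$ has level $0$, and $h_\delta(N)$ is the rank over $k[u^{\pm1}]$ of
the level $\delta$ part of $\HH^*(N)$. The differentials in
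Lemma~\ref{spectral} raise the level by one. We have
\begin{equation}\label{shift}
h_\delta(N\tw{p\kappa})=h_{\delta-\kappa}(N)\qquad(\kappa\in\ZZ).
\end{equation}
If $N$ is an admissible $G$-module all of whose weights are even, then
$\HH^*(N)_p=0$, and Proposition~\ref{localize} gives
\begin{equation}\label{levels}
\dim H^i(G,N)=h_i(N)\qquad(i\ge1).
\end{equation}

\section{Jordan blocks}

Our goal here is to find the stable equivalence class of $S(d,m)$
(Proposition~\ref{stabletype}). Throughout the section $m=sp+t$ with $0\le t<p$.

We call a $B$-module $N$ \emph{elementary} if all Jordan blocks of $\partial$
on it have size $1$ or $p$, and we put
\[
\Phi(N)=\widehat H^0(U_1,N)=\ker\partial/\im\partial^{p-1}.
\]
If $N$ is elementary and $N'$ is any $B$-module, then the cup product gives an
isomorphism of $B$-modules
\begin{equation}\label{kunneth}
\Phi(N)\otimes\widehat H^*(U_1,N')\cong\widehat H^*(U_1,N\otimes N').
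\end{equation}
Indeed, bijectivity can be checked for the $U_1$-modules $N=k$ and $N=\St$. Hence
elementary modules are closed under tensor products and under $\Gamma^q$ for
$q<p$, and $\Phi$ commutes with these operations. A homomorphism of elementary
modules is a stable equivalence if and only if it is bijective on $\Phi$.

\begin{Lemma}\label{period}
If $r<p$, then $S(r,m)\sim S(r,t)\tw{-prs}$.
\end{Lemma}

\begin{proof}
The divided derivative of order $ps$ with respect to $a_1$,
\[
a_0^{m-j}a_1^j\longmapsto\binom{j}{ps}a_0^{m-j}a_1^{j-ps},
\]
is a $B$-homomorphism $\nabla(m)\to\nabla(t)\tw{-ps}$. We have
$\binom{j}{ps}\equiv1$ modulo $p$ for $ps\le j\le m$. So the map is surjective,
and its kernel is spanned by the monomials with $j<ps$. This kernel is
$U_1$-free. Now apply $\Gamma^r$ and \eqref{hermite}.
\end{proof}

\begin{Lemma}\label{steinsym}
If $t\ne0$, then $S(p-1,m)$ is $U_1$-free. If $t=0$, then it is elementary, and
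the class of $a_{p-1}^m$ is a basis of $\Phi(S(p-1,m))$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{period} we have $S(p-1,m)\sim(\Sym^t\St)\tw{-p(p-1)s}$. If $t\ne0$,
then $\Sym^t\St$ is a summand of the free module $\St^{\otimes t}$. If $t=0$, then
$S(p-1,m)$ is elementary and $\Phi(S(p-1,m))$ is a line of weight $-(p-1)m$.
The only monomial of this weight is $a_{p-1}^m$.
\end{proof}

Let $d=qp+r$ with $0\le r<p$. By \eqref{derivation}, we have a decomposition of
graded algebras with derivation
\begin{equation}\label{blocks}
k[a_0,\dots,a_d]=k[a_0,\dots,a_r]\otimes
\bigotimes_{j=1}^qk[a_{r+(j-1)p+1},\dots,a_{r+jp}].
\end{equation}
The first factor is isomorphic to $\bigoplus_iS(r,i)$, and each of the other
factors to $\bigoplus_iS(p-1,i)$.

Consider first $d=p$. The $p$-th powers of linear forms make up a $G$-stable
subspace of the forms of degree $p$. Restriction to it is a $G$-equivariant ring
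homomorphism
\[
\rho:k[a_0,\dots,a_p]\to k[a_0,a_p],\qquad a_1,\dots,a_{p-1}\mapsto0.
\]
Put $\alpha=a_0^p$ and $\beta=a_p^p$. The forms of degree $s$ in $\alpha,\beta$
constitute a $G$-submodule $k[\alpha,\beta]_s\cong\nabla(s)^{(2)}$ of the target.

\begin{Lemma}\label{pics}
The module $S(p,ps)$ is elementary, and $\rho$ induces an isomorphism
$\Phi(S(p,ps))\cong k[\alpha,\beta]_s$. Multiplication by $a_0^t$ is a stable
equivalence $S(p,ps)\tw{pt}\to S(p,m)$.
\end{Lemma}

\begin{proof}
By \eqref{blocks} and Lemma~\ref{steinsym}, the module $S(p,m)$ is elementary,
and the monomials $a_0^{m-pj}a_p^{pj}$ with $0\le j\le s$ give a basis of
$\Phi(S(p,m))$. The operator $\partial$ is zero on the target of $\rho$, so
$\rho$ kills $\im\partial^{p-1}$. The element $a_0$ is $U$-invariant of weight $p$.
Both assertions follow.
\end{proof}

\begin{Proposition}\label{stabletype}
If $d=qp+r<p^2$, then
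\[
S(d,m)\sim\Gamma^qS(p,ps)\otimes S(r,t)\tw{p(qt-rs)}.
\]
\end{Proposition}

\begin{proof}
The invariants of $(\SG_p\wr\SG_q)\times\SG_r$ in $\nabla(m)^{\otimes d}$ form the
module $N'=\Gamma^qS(p,m)\otimes S(r,m)$. By Lemmas~\ref{period} and~\ref{pics},
$N'$ is stably equivalent to the right hand side. The subgroup has index prime
to $p$ in $\SG_d$, so $S(d,m)$ is a direct summand of the $G$-module $N'$. It
suffices to prove that a complement is $U_1$-free.

The module $\Gamma^qS(p,ps)$ is elementary, and its $\Phi$ has dimension
$\binom{q+s}{q}$. So, up to free summands, the $U_1$-module $N'$ is a sum of
$\binom{q+s}{q}$ copies of $S(r,t)$. On the other hand, by \eqref{blocks} and
Lemma~\ref{steinsym}, the $U_1$-module $S(d,m)$ is up to free summands
\[
\bigoplus_{\substack{j_1,\dots,j_q\ge0\\ j_1+\cdots+j_q\le s}}
S\bigl(r,\ m-p(j_1+\cdots+j_q)\bigr).
\]
There are $\binom{q+s}{q}$ terms, and by Lemma~\ref{period} each of them agrees
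with $S(r,t)$ up to free summands. Thus $S(d,m)$ and $N'$ have the same Jordan
blocks of size less than $p$, and the complement is free.
\end{proof}

\section{Degeneration and the dimension formula}

In this section we compute $h_\delta$ for the elementary modules found above,
and deduce Theorem~\ref{A}. Fix $q,s\ge0$, and let $(P,W)$ be one of the pairs
\begin{equation}\label{pairs}
\bigl(S(p,ps)^{\otimes q},\ \nabla(s)^{\otimes q}\bigr),\qquad
\bigl(\Gamma^qS(p,ps),\ \Gamma^q\nabla(s)\bigr).
\end{equation}
In the second case we assume $q<p$, so that the second pair is a direct summand of
the first. The module $W$ is good, $P$ is elementary, and $\Phi(P)=W^{(2)}$ by
Lemma~\ref{pics}. For $e\ge0$ let
\[
\mu(e)=\dim(W^U)_e=\dim W_e-\dim W_{e+2}.
\]
The second equality follows from Theorem~\ref{appind} and \eqref{euler}. For
$\delta\in\ZZ$ put
\[
\lambda(\delta)=\sum_{\substack{e\ge0\\ pe-\delta\in\DD}}\mu(e)
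+\sum_{\substack{e\ge0\\ 1-p(e+2)-\delta\in\DD}}\mu(e).
\]

\begin{Proposition}\label{degeneration}
If $\delta\ge2-p^2$, then $h_\delta(P)=\lambda(\delta)+\lambda(\delta+1)$.
\end{Proposition}

We divide the proof into three lemmas. Let $E_2'(P)$ be the sum of the weight
spaces of $E_2(P)$ whose weight is divisible by $p$. Let
$x_1,y_1\in H^*(U/U_1,k)$ be the classes of Theorem~\ref{appadd}. Their levels are
$-1$ and $-2(p-1)$.

\begin{Lemma}\label{etwo}
We have
\[
E_2'(P)={\textstyle\bigwedge}(x_1)\otimes k[y_1,u^{\pm1}]\otimes H^*(U,W)^{(2)}.
\]
The part of $H^*(U,W)^{(2)}$ of level $>-p^2$ is the sum of the twists of the
following spaces:
\begin{enumerate}
\item $H^0(U,W)_e$ for $e\ge0$, of dimension $\mu(e)$ and level $pe$;
\item $H^1(U,W)_{-e-2}\cong\Hom_G(L(e),W)$ for $0\le e\le p-2$, of dimension
$\mu(e)$ and level $1-p(e+2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{kunneth}, we have
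$\widehat H^*(U_1,P)=W^{(2)}\otimes\bigwedge(x_0)\otimes k[u^{\pm1}]$. The class
$x_0$ has weight $-2$, and all weights of $H^*(U/U_1,W^{(2)})$ are divisible by
$p$. Hence $E_2'(P)=H^*(U/U_1,W^{(2)})\otimes k[u^{\pm1}]$. The central subgroup
$U_2/U_1$ of $U/U_1$ acts trivially on $W^{(2)}$, and its cohomology ring is freely
generated by the restrictions of $x_1$ and $y_1$. So its Hochschild--Serre spectral
sequence degenerates, and inflation and cup product give an isomorphism
\[
{\textstyle\bigwedge}(x_1)\otimes k[y_1]\otimes H^*(U/U_2,W^{(2)})
\cong H^*(U/U_1,W^{(2)}).
\]
The last factor on the left is $H^*(U,W)^{(2)}$. This proves the first claim.

The twist of $H^a(U,W)_w$ has level $a+pw$. We compute this space by
Theorem~\ref{appind}. If $w\ge0$, only $a=0$ occurs, because $W$ is good. If
$w=-1$, nothing occurs. If $w=-e-2$ with $0\le e\le p-1$, then $\Delta(e)=L(e)$ is
good. So only $a=1$ occurs, and we get $\Hom_G(L(e),W)\cong(W^U)_e$. For $e=p-1$
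its level is less than $-p^2$. Finally, if $w\le-p-2$, then Lemma~\ref{bound}
applied to $\Delta(-w-2)$ gives $a\le-w/2$. The level is then at most
$-(p-\frac12)(p+2)<-p^2$.
\end{proof}

\begin{Lemma}\label{cycle0}
The classes in Lemma~\ref{etwo} \textup{(i)} are permanent cycles.
\end{Lemma}

\begin{proof}
We may assume that $(P,W)$ is the first pair in \eqref{pairs}. Then $P$ consists
of the polynomials in $q$ forms $f_1,\dots,f_q$ of degree $p$ which have degree $ps$
in each form. Under $\rho$, the module $\Phi(P)=W^{(2)}$ is identified with the
polynomials of degree $s$ in each of $q$ pairs of variables $(\alpha_i,\beta_i)$. By
Theorem~\ref{appfft}, its $U$-invariants are spanned by the products
\[
F=\prod_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)^{e_{ij}}\prod_i\alpha_i^{e_i}
\]
which have degree $s$ in each pair.

The resultant $\Res(f_i,f_j)$ is a $G$-invariant of degree $p$ in each of the two
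forms. For linear forms $\ell,\ell'$ we have
$\Res(\ell^p,\ell'^p)=\Res(\ell,\ell')^{p^2}$. Hence
$\rho(\Res(f_i,f_j))=\alpha_i\beta_j-\alpha_j\beta_i$. It follows that
\[
\widetilde F=\prod_{i<j}\Res(f_i,f_j)^{e_{ij}}\prod_ia_0(f_i)^{pe_i}
\]
is an element of $P^U=H^0(U,P)$ whose class in $\Phi(P)$ is $F$. So $F$ is a
permanent cycle.
\end{proof}

\begin{Lemma}\label{cycle1}
The classes in Lemma~\ref{etwo} \textup{(ii)} are permanent cycles.
\end{Lemma}

\begin{proof}
Fix $0\le e\le p-2$.

(Step 1) We begin with the pair $(P_e,L(e))$, where $P_e=\Gamma^eS(p,p)$. This is
the second pair in \eqref{pairs} for $(q,s)=(e,1)$. Here Lemma~\ref{etwo} lists two
classes up to scalars: a class $\xi$ of level $pe$ and a class $\eta$ of level
$1-p(e+2)>-p^2$. If $e=0$, then $P_e=k$, and $\eta$ is a permanent cycle because it
is inflated from $H^1(U/U_1,k)$.

Let $e>0$. A nonzero differential of $\eta$ would have level $2-p(e+2)$. Monomials in
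$x_1,y_1,u^{\pm1}$ have level at most $0$. So this level of $E_2'(P_e)$ is spanned by
the elements $x_1^\epsilon y_1^lu^j\xi$ with $\epsilon\in\{0,1\}$ and
\[
pe-\epsilon-2(p-1)l=2-p(e+2).
\]
By parity $\epsilon=0$, and then $(p-1)(l-1)=pe$. This is impossible for
$0<e<p-1$. Hence $\eta$ is a permanent cycle.

(Step 2) In general we may again assume that $(P,W)$ is the first pair in
\eqref{pairs}. Let $F$ be a product as in the proof of Lemma~\ref{cycle0}, with
$\sum_ie_i=e$. We define a $G$-homomorphism
\[
\psi_F:P_e\subset S(p,p)^{\otimes e}\longrightarrow
\bigotimes_{i=1}^qS(p,pe_i)\longrightarrow P.
\]
The first arrow multiplies the factors in groups of sizes $e_1,\dots,e_q$, and the
second is multiplication by $\prod_{i<j}\Res(f_i,f_j)^{e_{ij}}$. Since $\rho$ is a
$G$-equivariant ring homomorphism, $\Phi(\psi_F):L(e)^{(2)}\to W^{(2)}$ is
$G$-equivariant. It sends the highest weight vector $\alpha^{\otimes e}$ to $F$.

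As $F$ varies, the maps $\Phi(\psi_F)$ therefore span $\Hom_G(L(e),W)^{(2)}$. The
identifications in Lemma~\ref{etwo} are functorial in the $G$-module $W$, and $\eta$
corresponds to a nonzero multiple of the identity of $L(e)$. So the space in
Lemma~\ref{etwo} (ii) is spanned by the images of $\eta$ under the morphisms of
spectral sequences induced by the $\psi_F$. These images are permanent cycles by
Step 1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{degeneration}]
The classes $x_1,y_1,u^{\pm1}$ are permanent cycles in the spectral sequence for
$k$, and their levels are at most $0$. By the three lemmas, every element of $E_2'(P)$
of level $\ge1-p^2$ is a permanent cycle. Hence no nonzero differential enters or
leaves a level $\delta\ge2-p^2$. A basis of this level over $k[u^{\pm1}]$ consists of
$\lambda(\delta)$ elements not involving $x_1$ and of $\lambda(\delta+1)$ multiples
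of $x_1$. (For these $\delta$, no $e\ge p-1$ occurs in the second sum defining
$\lambda$.)
\end{proof}

For a tilting $G$-module $Q$, let $v(Q)$ be the number of its indecomposable
summands which are isomorphic to $L(0)$ or to $L(p-2)$.

\begin{Theorem}\label{count}
Let $N$ be an admissible $G$-module all of whose weights are even. Suppose that
$N\sim P\otimes Q\tw{p\kappa}$, where $P$ is as in \eqref{pairs}, $Q$ is a tilting
module, and $\kappa<p^2$. Then
\[
\dim N^G=\chi(N)+v(Q)\,\lambda(1-\kappa).
\]
\end{Theorem}

\begin{proof}
We claim that $h_\delta(P\otimes Q)=v(Q)h_\delta(P)$ for all $\delta$. We may assume
that $Q$ is indecomposable. If $Q$ is $U_1$-free, both sides vanish. Otherwise
$Q=L(a)$ with $0\le a\le p-2$, by Theorem~\ref{appgood}. The case $a=0$ is trivial.

The weights of $\widehat H^*(U_1,L(a))$ are congruent modulo $2p$ to $a$ in even
degrees and to $-a-2$ in odd degrees. If $0<a<p-2$, then by \eqref{kunneth} no weight
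of $E_2(P\otimes L(a))$ is divisible by $p$, and again both sides vanish.

For $a=p-2$ we use the exact sequence of $B$-modules
\[
0\to k\tw{p}\to\St\tw{1}\to L(p-2)\to0,
\]
in which the surjection is differentiation with respect to $a_1$. With
\eqref{shift} it gives
$h_\delta(P\otimes L(p-2))=h_{\delta+1}(P\tw{p})=h_\delta(P)$. This proves the claim.

Let $i\ge1$. Then $i-\kappa\ge2-p^2$. By \eqref{levels}, Lemma~\ref{spectral},
\eqref{shift} and Proposition~\ref{degeneration},
\[
\dim H^i(G,N)=v(Q)\bigl(\lambda(i-\kappa)+\lambda(i+1-\kappa)\bigr).
\]
Since $\lambda(\delta)=0$ for large $\delta$, the alternating sum telescopes:
\[
\dim N^G-\chi(N)=\sum_{i\ge1}(-1)^{i-1}\dim H^i(G,N)=v(Q)\lambda(1-\kappa).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $N=S(d,m)\otimes\nabla(n)$. It is admissible by Lemma~\ref{admissible}, its
weights are even, and $\chi(N)=c(d,m,n)$. Let $n_0$ be the remainder of $n$ modulo
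$p$. Proposition~\ref{stabletype}, and Lemma~\ref{period} applied to $S(1,n)$, give
\[
N\sim\Gamma^qS(p,ps)\otimes Q\tw{p\kappa},\qquad Q=S(r,t)\otimes L(n_0).
\]
The module $Q$ is tilting, being a summand of $L(t)^{\otimes r}\otimes L(n_0)$. Also
$\kappa\le(p-1)^2$. So Theorem~\ref{count} applies. Here $W=S(q,s)$, so
$\mu(e)=c(q,s,e)$, and $\lambda(1-\kappa)$ is the expression in parentheses in
Theorem~\ref{A}.

It remains to see that $v(Q)=v$. Consider the additive function
\[
\theta(X)=\sum_{e\in p\ZZ}(\dim X_e-\dim X_{e+2}).
\]
It vanishes on $U_1$-free $B$-modules, whose weights are equally distributed modulo
$p$. On $L(a)$ it takes the value $1$ for $a=0$, the value $0$ for $0<a<p-2$, and the
value $-1$ for $a=p-2$. All weights of $Q$ have the same parity, so $L(0)$ and
$L(p-2)$ do not both occur in $Q$. Hence $v(Q)=|\theta(Q)|$. Finally
\[
\dim Q_e-\dim Q_{e+2}=w(r,t,e-n_0)-w(r,t,e+n_0+2).
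\]
As $w(r,t,\cdot)$ is an even function, $\theta(Q)=\sum_{e\in n+p\ZZ}c(r,t,e)$.
\end{proof}

\begin{Remark}
Theorem~\ref{count} puts no bound on $q$ when $P=S(p,ps)^{\otimes q}$. We shall use
this in section 6.
\end{Remark}

\section{Comparing with characteristic zero}

We now specialize to invariants and prove Theorem~\ref{B}. Recall that
$v(r,t)=v(S(r,t))$.

\begin{Lemma}\label{fusion}
Let $0\le r,t<p$. If $r+t\ge p$, then $v(r,t)=0$. If $r+t=p-1$, then $v(r,t)=1$.
\end{Lemma}

\begin{proof}
The character of $S(r,t)$ is the Gaussian binomial coefficient
\[
b(z)=\prod_{i=1}^r\frac{z^{r+t+1-i}-z^{-(r+t+1-i)}}{z^i-z^{-i}}.
\]
So $v(r,t)=\frac1p\bigl|\sum_\zeta(1-\zeta^{-2})b(\zeta)\bigr|$, where $\zeta$ runs
over the primitive complex $p$-th roots of unity. If $r+t\ge p$, then $b(\zeta)=0$.
If $r+t=p-1$, then $b(\zeta)=(-1)^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $n=0$ in Theorem~\ref{A}, so that $\kappa=qt-rs$. All invariants of degree $m$
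lift if and only if $dm$ is odd or the correction term vanishes. If
$c(q,s,e)\ne0$, then $e\equiv qs$ modulo $2$, and therefore
\begin{equation}\label{parity}
\kappa+pe\equiv dm+rt\pmod2.
\end{equation}
So, when $dm$ is even, the first sum in Theorem~\ref{A} vanishes unless $rt$ is odd.
The second sum vanishes unless $\kappa\ge2p$.

(i) If $t=0$, both sums vanish. The quotient $\PP^d/\!/\SL_2$ is the $\Proj$ of the
ring of invariants, and it depends only on the degrees divisible by $p$.

(iii) Let $r$ be even. Only the second sum can contribute. If it has a nonzero term,
then $dm$ is automatically even by \eqref{parity}. This gives the criterion. If
$d<3p$, then $\kappa\le2(p-1)$. If $r=p-1$ and $v(r,t)\ne0$, then $t=0$ by
Lemma~\ref{fusion}. In both cases the correction term vanishes.

(ii) Let $r$ be odd. Suppose first that $q=1$. Then $d$ is even, $\kappa<p$, and
$c(1,s,e)$ is $1$ for $e=s$ and $0$ for the other $e\ge0$. So
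\begin{equation}\label{qone}
c_p(d,m,0)-c(d,m,0)=
\begin{cases}
v(r,t)&\text{if }t-1+(p-r)s\in\DD,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For a given $t$, the first case occurs for some $s\ge0$ exactly when $t\equiv1$
modulo $\gcd(p-r,2p-2)$.

Suppose next that $q\ge2$. Put $t=p-1-r$. Then $t$ is odd, and $v(r,t)=1$ by
Lemma~\ref{fusion}. Take a large integer $s$ and let $A=qt-1+(pq-r)s$. If $q$ is odd,
then $A$ is even. If $q$ is even, then $pq-r$ is odd, and we choose $s$ so that
$4\mid A$. Choose $l$ with $2\le l\le p$ and $l\equiv A/2$ modulo $p-1$. Then $l$ is
even if $q$ is even. Put $e=qs-2l$. Since $s$ is large,
\[
\kappa+pe-1=A-2pl\in\DD.
\]
In characteristic zero, a form $g$ of degree $q$ has the Hessian $\mathsf H$, of degree $2$
and order $2q-4$. If $q\ge3$, it also has the nonzero Jacobian $\mathsf J$ of $g$ and
$\mathsf H$, of degree $3$ and order $3q-6$. Write $l=2i+3j$ with $i,j\ge0$, taking $j=0$
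if $q$ is even. The covariant $g^{s-l}\mathsf H^i\mathsf J^j$ shows that $c(q,s,e)>0$.
Finally $dm$ is even by \eqref{parity}. Hence the correction term in degree $m=sp+t$ is
positive.
\end{proof}

\begin{Corollary}\label{small}
Let $p$ be odd, $d\le10$ and $d<p^2$. Then all invariants lift, except when $(d,p)$ is
$(4,3)$, $(7,3)$ or $(8,5)$. The Hilbert series of the invariants of binary octics is
\[
\frac{1+z^8+z^9+z^{10}+z^{18}}{\prod_{i=2}^7(1-z^i)}
\]
in every odd characteristic other than $5$. In characteristic $5$ it is this series
plus $z/(1-z^{20})$.
\end{Corollary}

\begin{proof}
For $d<p$ the correction term is zero. Theorem~\ref{B} (iii) covers all cases with $r$
even, and Theorem~\ref{B} (ii) gives the exception $(7,3)$. If $d=p+1$, then
$S(1,t)=L(t)$, so the only odd $t$ with $v(1,t)\ne0$ is $p-2$. It is congruent to $1$
modulo $p-1$ only for $p=3$. This settles $(4,3)$, $(6,5)$ and $(8,7)$. For $(10,7)$ we
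have to look at $t=1$ and $t=5$. Here $v(3,1)=v(L(3))=0$, and $v(3,5)=0$ by
Lemma~\ref{fusion}.

For $(8,5)$, Lemma~\ref{fusion} gives $v(3,1)=1$ and $v(3,3)=0$. By \eqref{qone} the
correction term is $1$ if $t=1$ and $4\mid s$, and is $0$ otherwise. The displayed
series is the one in characteristic zero (\cite{Sh}).
\end{proof}

\begin{Remark}
Suppose that all invariants lift. Then generators of the invariant ring over
$\ZZ_{(p)}$ reduce to generators over $k$, but generators over $\mathbb Q$ need not.
Corollary~\ref{small} turns the question in \cite{BLRS}, whether a given list of
invariants of octics generates for $p=3,5,7$, into the computation of the Hilbert
series of the subalgebra generated by that list. We have not carried out this
computation.
\end{Remark}

\begin{Example}
\begin{enumerate}
\item For cubics in characteristic $3$, the correction term in Theorem~\ref{A} is $1$
if $(m,n)=(1+j+4l,\ 1+3j)$ with $j,l\ge0$, and is $0$ otherwise. Adding it to the
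classical series, we get
\[
\sum_{m,n}c_3(3,m,n)z^my^n=\frac1{(1-zy^3)(1-zy)(1-z^4)}.
\]
Accordingly $k[a_0,\dots,a_3]^U$ is the polynomial ring on $a_0$, $a_1$ and the
discriminant.
\item An even remainder $r$ does not guarantee that invariants lift. For $p=13$,
$d=65$ and $m=10$ we have $r=s=0$, $v=1$ and $\kappa=50=2p+2(p-1)$. Hence
$c_{13}(65,10,0)=c(65,10,0)+1$.
\end{enumerate}
\end{Example}

\section{Application}

In this last section we turn to coarse moduli spaces and prove Theorem~\ref{C}. Let
$d=qp+r\ge3$ with $0\le r<p$. We no longer assume $q<p$. Let $\OO$ be the coordinate ring
of the affine scheme $M_{0,d}$ over $\ZZ$, and let
$\mathfrak H=\SG_p^q\times\SG_r\subset\SG_d$.

\begin{Lemma}\label{young}
The map $\OO^{\mathfrak H}\otimes k\to(\OO\otimes k)^{\mathfrak H}$ is surjective.
\end{Lemma}

\begin{proof}
The discriminant $\disc$ is a section of $\OO_{(\PP^1)^d}(2d-2,\dots,2d-2)$ which is
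invariant under $\SL_2$ and $\SG_d$. The locus $\disc\ne0$ is a trivial $\PGL_2$-torsor
over $M_{0,d}$. Hence every element of $(\OO\otimes k)^{\mathfrak H}$ can be written as
$F/\disc^{pj}$ for some $j\ge1$ and some $F\in N^G$, where
\[
N=(\nabla(ps)^{\otimes d})^{\mathfrak H}=S(p,ps)^{\otimes q}\otimes S(r,ps),
\qquad s=(2d-2)j.
\]
By \eqref{hermite}, $N$ is the reduction of the analogous module over $\ZZ$. So it is
enough to show that $\dim N^G=\chi(N)$.

The module $N$ is admissible by Lemma~\ref{admissible}, and its weights are even. By
Lemma~\ref{period} we have $N\sim S(p,ps)^{\otimes q}\tw{-prs}$. Theorem~\ref{count} gives
$\dim N^G=\chi(N)+\lambda(1+rs)$. The number $1+rs$ is positive, so the second sum in
$\lambda(1+rs)$ is empty. It is odd, while all weights of $W=\nabla(s)^{\otimes q}$ are
even, so the first sum vanishes too.
\end{proof}

\begin{Lemma}\label{trace}
Suppose that $d\not\equiv0,1$ modulo $p^2$. Then the relative trace
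\[
\Tr:(\OO\otimes k)^{\mathfrak H}\to(\OO\otimes k)^{\SG_d},\qquad
\varphi\mapsto\sum_{\sigma\in\SG_d/\mathfrak H}\sigma\varphi,
\]
is surjective.
\end{Lemma}

\begin{proof}
The image is an ideal. So it suffices to find, for each $\SG_d$-orbit in $M_{0,d}(k)$, a
trace which does not vanish on it. Let $x$ be a point of the orbit and $\Pi\subset\SG_d$
its stabilizer. The group $\Pi$ is the subgroup of $\PGL_2(k)$ which preserves a set of
$d$ points. A Sylow $p$-subgroup of $\Pi$ is conjugate in $\PGL_2(k)$ to a group of
translations, and so it acts freely outside one point of $\PP^1$. Its order divides $d$
or $d-1$, hence is at most $p$.

Every element of order $p$ in $\SG_d$ is conjugate to an element of $\mathfrak H$. After
moving $x$ in its orbit, we may therefore assume that $[\Pi:\Pi\cap\mathfrak H]$ is prime
to $p$. Choose a function which is $1$ on $\mathfrak Hx$ and $0$ on the rest of $\SG_dx$, and
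let $\varphi$ be the product of its translates under $\mathfrak H$. Then
\[
(\Tr\varphi)(x)=\#(\Pi\mathfrak H/\mathfrak H)=[\Pi:\Pi\cap\mathfrak H]\ne0
\quad\text{in }k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The map $\OO^{\SG_d}\otimes k\to(\OO\otimes k)^{\SG_d}$ is injective because
$\OO/\OO^{\SG_d}$ is torsion free. The relative trace is defined over $\ZZ$, so the map is
surjective by Lemmas~\ref{young} and~\ref{trace}.

Over $\ZZ[1/2]$, taking the branch divisor makes the stack of hyperelliptic curves of
genus $g$ a $\mu_2$-gerbe over $[M_{0,2g+2}/\SG_{2g+2}]$ (cf. \cite{AV}). Hence its
coarse moduli space is $M_{0,2g+2}/\SG_{2g+2}$, with $2$ inverted, and the coarse moduli
space of its base change to $k$ is $(M_{0,2g+2}\otimes k)/\SG_{2g+2}$. The latter is normal,
being the quotient of a smooth variety by a finite group. It remains to apply the first
assertion with $d=2g+2$.
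\end{proof}

\renewcommand{\theTheorem}{A.\arabic{Theorem}}
\setcounter{Theorem}{0}
\section*{Appendix}

We state the known results used above, in the notation of section 1.

\begin{Theorem}[{\cite[I.4.5, I.4.8, II.5.2]{Ja}}]\label{appind}
Let $\Rind$ be the derived functor of induction from $B$ to $G$. For a $G$-module $N$ and
a $B$-module $X$ there are functorial isomorphisms
\[
\Rind(N\otimes X)\cong N\otimes\Rind X,\qquad H^*(B,X)\cong H^*(G,\Rind X).
\]
The complex $\Rind(k\tw{-w})$ is $\nabla(w)$ for $w\ge0$, zero for $w=-1$, and
$\Delta(-w-2)[-1]$ for $w\le-2$. Since $H^i(U,N)_w=H^i(B,N\tw{-w})$, it follows that
\[
H^i(U,N)_w\cong
\begin{cases}
H^i(G,N\otimes\nabla(w))&(w\ge0),\\
0&(w=-1),\\
H^{i-1}(G,N\otimes\Delta(-w-2))&(w\le-2).
\end{cases}
\]
\end{Theorem}

A $G$-module is \emph{tilting} if both it and its dual are good.

\begin{Theorem}[{\cite[II.3.17, II.3.19, II.4.16, II.4.21, II.E]{Ja}}]\label{appgood}
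\leavevmode
\begin{enumerate}
\item A $G$-module $N$ is good if and only if $H^i(G,N\otimes\nabla(n))=0$ for all $i>0$
and $n\ge0$.
\item Tensor products and direct summands of good modules are good. The same holds for
tilting modules.
\item We have $\St\otimes\nabla(n)^{(1)}\cong\nabla(pn+p-1)$, and
$L(a+pb)\cong L(a)\otimes L(b)^{(1)}$ for $0\le a<p$.
\item An indecomposable tilting module is either $U_1$-free or isomorphic to $L(a)$ with
$0\le a\le p-2$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[section 4]{CPSK}, \cite[I.4.27]{Ja}}]\label{appadd}
For $p$ odd we have
\[
H^*(U,k)={\textstyle\bigwedge}(x_0,x_1,\dots)\otimes k[y_0,y_1,\dots],
\]
where $x_i$ has degree $1$ and weight $-2p^i$, and $y_i$ has degree $2$ and weight
$-2p^{i+1}$. Inflation identifies $H^*(U/U_j,k)$ with the subalgebra generated by the
$x_i,y_i$ with $i\ge j$. Restriction identifies $\bigwedge(x_j)\otimes k[y_j]$ with
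$H^*(U_{j+1}/U_j,k)$.
\end{Theorem}

\begin{Theorem}[{\cite{DP}}]\label{appfft}
Let $(\alpha_i,\beta_i)$, $1\le i\le q$, be the coefficients of $q$ binary linear forms.
The algebra of $U$-invariant polynomials in them is generated by the $\alpha_i$ and the
$\alpha_i\beta_j-\alpha_j\beta_i$.
\end{Theorem}

The last statement is the first fundamental theorem for $\SL_2$ in arbitrary
characteristic, applied to $q+1$ linear forms of which the last is specialized to $Y$.

\begin{thebibliography}{99}

\bibitem{AF} G. Almkvist and R. Fossum, \emph{Decomposition of exterior and symmetric
powers of indecomposable $\ZZ/p\ZZ$-modules in characteristic $p$ and relations to
invariants}, S\'eminaire d'Alg\`ebre Paul Dubreil, Lecture Notes in Math. 641, Springer
(1978), 1--111.

\bibitem{An} H. H. Andersen, \emph{$p$-filtrations and the Steinberg module}, J. Algebra
244 (2001), 664--683.

\bibitem{AV} A. Arsie and A. Vistoli, \emph{Stacks of cyclic covers of projective spaces},
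Compos. Math. 140 (2004), 647--666.

\bibitem{Ba} R. Basson, \emph{Arithm\'etique des espaces de modules des courbes
hyperelliptiques de genre $3$ en caract\'eristique positive}, thesis, Universit\'e de
Rennes 1 (2015).

\bibitem{BLRS} T. Bouchet, R. Lercier, C. Ritzenthaler and J. Sijsling, \emph{Functionality
for isomorphism classes of curves and hypersurfaces}, arXiv:2102.04372 (revised version).

\bibitem{CPSK} E. Cline, B. Parshall, L. Scott and W. van der Kallen, \emph{Rational and
generic cohomology}, Invent. Math. 39 (1977), 143--163.

\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant
theory}, Adv. Math. 21 (1976), 330--354.

\bibitem{GM} G. Georgiev and O. Mathieu, \emph{Fusion rings for modular representations of
Chevalley groups}, Contemp. Math. 175 (1994), 89--100.

\bibitem{Ge} W.-D. Geyer, \emph{Invarianten bin\"arer Formen}, Classification of algebraic
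varieties and compact complex manifolds, Lecture Notes in Math. 412, Springer (1974),
36--69.

\bibitem{Ig} J. Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. 72
(1960), 612--649.

\bibitem{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition,
Amer. Math. Soc. (2003).

\bibitem{LR} R. Lercier and C. Ritzenthaler, \emph{Hyperelliptic curves and their invariants:
geometric, arithmetic and algorithmic aspects}, J. Algebra 372 (2012), 595--636.

\bibitem{Sh} T. Shioda, \emph{On the graded ring of invariants of binary octavics}, Amer. J.
Math. 89 (1967), 1022--1046.

\bibitem{UR} F. Ulpat Rovetta, \emph{A strategy and a new operator to generate covariants in
small characteristic}, Publ. Math. Besan\c{c}on (2018), 85--99.

\end{thebibliography}

\end{document}
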